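\documentclass{article}

\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=red,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathrm{d}}
\newcommand{\Le}{\leqslant}
\newcommand{\Ge}{\geqslant}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\CL}{C^1_{\mathrm{Lip}}}
\numberwithin{equation}{section}

\title{A Short Proof of the Semigroup Hessian Estimates\\ for Underdamped Langevin Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ye and Zhang proved dimension-free, exponentially decaying bounds on the Hessian of the underdamped Langevin semigroup, for test functions with bounded gradient. We give a short and self-contained proof. The short-time bounds follow from a Duhamel formula for the gradient and the symmetry of mixed derivatives. The decay follows from splitting the test function into a bounded part and a Lipschitz part. The argument needs no second variation, no Bismut--Elworthy--Li formula and no quoted contraction theorem. It also yields their third derivative bounds, and it lowers their damping threshold from $(2M+m)/\sqrt m$ to $\sqrt M-\sqrt m$.
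\end{abstract}

\section{Introduction}
\label{sec: intro}

The underdamped Langevin dynamics with potential $U$ on $\R^d$ and damping rate $\gamma>0$ is the process $Z_t=(X_t,V_t)$ given by
\begin{equation}
  \D X_t=V_t\,\D t,\qquad \D V_t=-\bigl(\nabla U(X_t)+\gamma V_t\bigr)\D t+\sqrt{2\gamma}\,\D B_t ,
  \label{eq: uld}
\end{equation}
where $B$ is a $d$-dimensional standard Brownian motion. We denote its semigroup $e^{t\mathcal L}$ by $P_t$, so that $P_tf(z)=\E^z[f(Z_t)]$ when $Z_0=z$.

Suppose that $\nabla^2U$ and $\nabla^3U$ are bounded by $M$, and that $\nabla^2U\succeq mI_d$ outside a ball. For $\gamma>(2M+m)/\sqrt m$, the main result of Ye and Zhang \cite[Theorem~1 and Corollary~2]{YZ} says that every $f\in C^1(\R^{2d})$ with bounded gradient satisfies $P_tf\in C^2(\R^{2d})$ and
\begin{align*}
  \norm{\nabla^2_{vv}P_tf}_\infty+\norm{\nabla^2_{xv}P_tf}_\infty&\Le C\min(1,t)^{-\frac12}e^{-\lambda t}\norm{\nabla f}_\infty,\\
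  \norm{\nabla^2_{xx}P_tf}_\infty&\Le C\min(1,t)^{-\frac32}e^{-\lambda t}\norm{\nabla f}_\infty
\end{align*}
for all $t>0$, with $C$ and $\lambda>0$ independent of $d$. They also bound $\nabla^3_{xvv}P_tf$ and $\nabla^3_{vvv}P_tf$, with the factor $\min(1,t)^{-1}$. We prove all of these bounds, for every $\gamma>\sqrt M-\sqrt m$.

The proof in \cite{YZ} derives a Bismut--Elworthy--Li (BEL) formula and differentiates it in the initial state. A dimension-free variance bound controls one of the resulting terms. The third derivatives require the second variation of the flow and the derivative of the first variation along a shift of the Brownian path. The decay in time is imported from the reflection coupling theorem of Schuh \cite{Schuh}.

We keep one ingredient of that proof, the change of measure of Guillin and Wang \cite{GW}, and we need only the second moment of its density. It shows that $P_t$ smooths bounded functions at the cost $t^{-\frac12}$ in $v$ and $t^{-\frac32}$ in $x$. Two observations do the rest.

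The first concerns short times. The gradient of $u_t=P_tf$ solves
\begin{equation}
  \nabla_vu_t=P_t\nabla_vf+\int_0^tP_{t-s}\bigl(\nabla_xu_s-\gamma\nabla_vu_s\bigr)\D s,\qquad
  \nabla_xu_t=P_t\nabla_xf-\int_0^tP_{t-s}\bigl(\nabla^2U\,\nabla_vu_s\bigr)\D s .
  \label{eq: system}
\end{equation}
Both sources are bounded and $(t-s)^{-\frac12}$ is integrable, so both equations can be differentiated in $v$. The factor $(t-s)^{-\frac32}$ is not integrable, and this seems to rule out a derivative in $x$. However, the source of the second equation contains only $\nabla_vu_s$. By the symmetry of mixed derivatives, the $x$-derivative of $\nabla_vu_s$ is the $v$-derivative of $\nabla_xu_s$, which has just been bounded. This source is therefore Lipschitz and needs no smoothing.

The second concerns long times. A function with increments at most $A+|z-z'|$ is the sum of a function with values in $[0,A]$ and a $1$-Lipschitz function. For nearby initial states, the change of measure shrinks the increment of the first part. For distant initial states, using the same noise shrinks the increment of the second. Since the two parts are handled separately, no combined coupling has to be built.

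Section~\ref{sec: related} credits earlier work, and Section~\ref{sec: pre} sets up notation and hypotheses. The results are stated in Section~\ref{sec: semigroup}, followed by closing remarks in Section~\ref{sec: conclusion}. Appendix~\ref{app: proofs} contains the complete proofs.

\section{Related works}
\label{sec: related}

Earlier work enters in two places: (i) short-time smoothing, and (ii) contraction over long times.

Derivative formulas for \eqref{eq: uld} appear in \cite{Zhang,GW}. The cubic shift in Appendix~\ref{app: smoothing} is that of Guillin and Wang \cite{GW}, and Lemma~\ref{lem: smoothing} is a form of their gradient and Harnack inequalities. It concerns first derivatives only, and we reprove it. Priola \cite{Priola} estimates derivatives up to order three for a class of degenerate operators, with a smoother drift and constants that depend on the dimension. Besides their main proof, Ye and Zhang point out a second route to the short-time Hessian bound \cite[Appendix~A.8]{YZ}. That route differentiates both the Girsanov density and the first variation along the shift, and we differentiate neither. The system \eqref{eq: system} is the usual variation of constants for the commutator of $\nabla$ with the generator. Our contribution at short times is the way it is closed. Extending a short-time bound to all times by Wasserstein decay is done in \cite{Gorham} for elliptic diffusions and in \cite{YZ} for \eqref{eq: uld}.

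Eberle, Guillin and Zimmer \cite{EGZ} obtained contraction for \eqref{eq: uld} by combining reflection and synchronous couplings. Schuh \cite{Schuh} made the rate dimension-free at large damping by gluing two metrics, and both \cite{YZ} and \cite{HN} quote her theorem. Our proof of Lemma~\ref{lem: contraction} adapts the proof of Harris' theorem by Hairer and Mattingly \cite{HM}, with the distance between two states in place of a Lyapunov function. Distances with a jump at the diagonal are used for Markov chains by Eberle and Majka \cite{EM}. Porretta and Redaelli \cite{PR} combine oscillation seminorms with bounded-to-Lipschitz smoothing through the maximum principle. The infimum that splits the test function is the one in McShane's extension theorem \cite{McShane}. The threshold $\sqrt M-\sqrt m$ is due to Monmarch\'e \cite[Proposition~4]{Mon23}, for synchronous contraction with a globally convex potential. It reappears in his study of Wasserstein contraction without global dissipativity \cite{Mon26}.

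\section{Preliminaries}
\label{sec: pre}

\subsection{Notations}

A vector $w=(w^x,w^v)\in\R^{2d}$ is a \emph{velocity direction} if $w^x=0$ and a \emph{position direction} if $w^v=0$. We write $\partial_w$ for the derivative along $w$, and $\nabla^2f[w]$ for the Hessian applied to $w$. Vectors carry the Euclidean norm $|\cdot|$. The norm $\norm{\cdot}$ of a matrix or tensor is the supremum of its multilinear form over unit vectors, and $\norm{\cdot}_\infty$ adds a supremum over the state. The Lipschitz constant of $f$ is $\Lip(f)$. The space $C_b$ consists of the bounded continuous functions on $\R^{2d}$, and $\CL$ of the $C^1$ functions with bounded gradient, which need not be bounded.

We use two facts from calculus. First, suppose that $\partial_wF_s(z)$ is continuous in $z$ and bounded by an integrable function of $s$. Then $\int F_s\,\D s$ has the continuous derivative $\int\partial_wF_s\,\D s$ along $w$. Second, \emph{Schwarz's theorem} holds in the following form \cite[Theorem~9.41]{Rudin}: if $F\in C^1$ and $\partial_w\partial_eF$ exists and is continuous, then $\partial_e\partial_wF$ exists and equals it.

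\subsection{Assumptions}

\begin{assumption}[regularity]
\label{ass: U}
$U\in C^3(\R^d)$, with $\norm{\nabla^2U}_\infty\Le M$ and $\norm{\nabla^3U}_\infty\Le M$ for some $M>0$.
\end{assumption}

\begin{assumption}[convexity]
\label{ass: convexity}
There are $m>0$ and $R\Ge0$ such that $\nabla^2U(x)\succeq mI_d$ whenever $|x|\Ge R$.
\end{assumption}

\begin{assumption}[damping]
\label{ass: damping}
$\gamma>\sqrt M-\sqrt m$.
\end{assumption}

The first two assumptions force $m\Le M$, so $(2M+m)/\sqrt m>2\sqrt M$. Hence the hypotheses of \cite{YZ} imply ours. Their bound on $|\nabla U(0)|$ is not needed.

Constants $C$ may vary between occurrences and never involve $d$. They are functions of $(M,\gamma)$ when only Assumption~\ref{ass: U} is in force, and of $(m,M,R,\gamma)$ otherwise.

\section{Semigroup estimates}
\label{sec: semigroup}

\subsection{Duhamel formula for the gradient}

Under Assumption~\ref{ass: U}, the drift of \eqref{eq: uld} is $C^1$ and Lipschitz, and the noise is additive. The solution therefore has finite moments and is a $C^1$ function of $z$ along each Brownian path. Its Jacobian $J_t$ solves
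\begin{equation*}
  \dot J_t=Q(X_t)J_t,\qquad J_0=I_{2d},\qquad Q(x):=\begin{pmatrix}0&I_d\\-\nabla^2U(x)&-\gamma I_d\end{pmatrix},
\end{equation*}
so $\norm{J_t}\Le e^{(1+M+\gamma)t}$. Consequently, for every Lipschitz $f$,
\begin{equation}
  \Lip(P_tf)\Le C\Lip(f),\qquad 0\Le t\Le1 .
  \label{eq: lip}
\end{equation}
If $f\in\CL$, dominated convergence shows that $P_tf\in\CL$ for all $t\Ge0$, and that
\begin{equation}
  \partial_eP_tf(z)=\E^z\bigl[\nabla f(Z_t)\cdot J_te\bigr],\qquad e\in\R^{2d},
  \label{eq: gradient}
\end{equation}
is continuous in $(t,z)$. The next lemma is \eqref{eq: system} tested against a direction $e$. Working with scalar functions keeps the dimension out of all estimates.

\begin{lemma}[Duhamel]
\label{lem: duhamel}
Let Assumption~\ref{ass: U} hold. For $f\in\CL$, $u_t:=P_tf$ and $e\in\R^{2d}$,
\begin{equation}
  \partial_eu_t=P_t\partial_ef+\int_0^tP_{t-s}g_s\,\D s,\qquad
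  g_s:=\nabla u_s\cdot Qe=e^v\cdot\nabla_xu_s-\bigl(\nabla^2U\,e^x+\gamma e^v\bigr)\cdot\nabla_vu_s .
  \label{eq: duhamel}
\end{equation}
\emph{(Proof in Appendix~\ref{app: duhamel}.)}
\end{lemma}

\subsection{Smoothing of bounded functions}

\begin{lemma}[smoothing]
\label{lem: smoothing}
Let Assumption~\ref{ass: U} hold. There is $C_0=C_0(M,\gamma)$ such that, with
\[
  \kappa_t(w):=C_0\bigl(t^{-\frac32}|w^x|+t^{-\frac12}|w^v|\bigr),
\]
the following hold for $\varphi\in C_b$, $0<t\Le1$ and $z,w\in\R^{2d}$.
\begin{enumerate}
\item[(i)] $P_t\varphi\in\CL$ and $\norm{\partial_wP_t\varphi}_\infty\Le\kappa_t(w)\norm{\varphi}_\infty$.
\item[(ii)] If $0\Le\varphi\Le1$, then $|P_t\varphi(z+w)-P_t\varphi(z)|\Le1-\frac12e^{-\kappa_t(w)^2}$.
\end{enumerate}
\emph{(Proof in Appendix~\ref{app: smoothing}.)}
\end{lemma}

\subsection{Hessian estimates for all times}

\begin{theorem}[Hessian]
\label{thm: hessian}
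Let Assumption~\ref{ass: U} hold, and let $f\in\CL$ and $0<t\Le1$. Then $P_tf\in C^2(\R^{2d})$, and
\begin{equation}
  \bigl|\nabla^2P_tf(z)[w]\bigr|\Le C\norm{\nabla f}_\infty\bigl(t^{-\frac32}|w^x|+t^{-\frac12}|w^v|\bigr),\qquad z,w\in\R^{2d}.
  \label{eq: hessian}
\end{equation}
\emph{(Proof in Appendix~\ref{app: hessian}.)}
\end{theorem}

For long times we first compare two solutions $Z^z$ and $Z^{z'}$ that start from $z$ and $z'$ and share the same Brownian motion. In a suitable norm they contract, up to an additive error caused by the ball where convexity may fail.

\begin{lemma}
\label{lem: synchronous}
Let Assumptions~\ref{ass: U}--\ref{ass: damping} hold. There are $k,c>0$, depending only on $(m,M,\gamma)$, such that the norm $|w|_*:=\bigl(k^2|w^x|^2+|w^v+\frac\gamma2w^x|^2\bigr)^{1/2}$ satisfies, along every Brownian path,
\begin{equation}
  |Z_1^z-Z_1^{z'}|_*\Le\rho\,|z-z'|_*+K,\qquad \rho:=e^{-c/2},\quad K:=1+\frac{4MR}c .
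  \label{eq: synchronous}
\end{equation}
\emph{(Proof in Appendix~\ref{app: synchronous}.)}
\end{lemma}

Lemma~\ref{lem: smoothing} removes the additive error.

\begin{lemma}[contraction]
\label{lem: contraction}
Let Assumptions~\ref{ass: U}--\ref{ass: damping} hold. There is $\lambda=\lambda(m,M,R,\gamma)>0$ such that every Lipschitz $f$ satisfies
\begin{equation}
  \Lip(P_tf)\Le Ce^{-\lambda t}\Lip(f),\qquad t\Ge0 .
  \label{eq: contraction}
\end{equation}
\emph{(Proof in Appendix~\ref{app: contraction}.)}
\end{lemma}

For $t>1$ and $f\in\CL$, we apply Theorem~\ref{thm: hessian} at time $1$ to $P_{t-1}f\in\CL$, whose gradient is at most $Ce^{-\lambda t}\norm{\nabla f}_\infty$ by \eqref{eq: contraction}. For $t\Le1$, we apply it to $f$ and use $1\Le e^{\lambda}e^{-\lambda t}$. This gives the main estimate.

\begin{corollary}[Hessian]
\label{cor: hessian}
Let Assumptions~\ref{ass: U}--\ref{ass: damping} hold, and let $f\in\CL$ and $t>0$. Then $P_tf\in C^2(\R^{2d})$, and with the rate $\lambda$ of \eqref{eq: contraction},
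\begin{align*}
  \norm{\nabla^2_{vv}P_tf}_\infty+\norm{\nabla^2_{xv}P_tf}_\infty&\Le C\min(1,t)^{-\frac12}e^{-\lambda t}\norm{\nabla f}_\infty,\\
  \norm{\nabla^2_{xx}P_tf}_\infty&\Le C\min(1,t)^{-\frac32}e^{-\lambda t}\norm{\nabla f}_\infty .
\end{align*}
\end{corollary}

\subsection{Third derivatives}

Differentiating \eqref{eq: duhamel} once more in the velocity gives the remaining bounds of \cite[Theorem~3 and Corollary~4]{YZ}. No further lemma is required.

\begin{theorem}[third derivative]
\label{thm: third}
Let Assumption~\ref{ass: U} hold, and let $f\in\CL$ and $0<t\Le1$. Then $\nabla^2_{vv}P_tf$ is $C^1$ on $\R^{2d}$, and
\[
  \norm{\nabla^3_{xvv}P_tf}_\infty+\norm{\nabla^3_{vvv}P_tf}_\infty\Le Ct^{-1}\norm{\nabla f}_\infty .
\]
\emph{(Proof in Appendix~\ref{app: third}.)}
\end{theorem}

The argument for Corollary~\ref{cor: hessian} applies again, with Theorem~\ref{thm: third} in place of Theorem~\ref{thm: hessian}.

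\begin{corollary}[third derivative]
\label{cor: third}
Let Assumptions~\ref{ass: U}--\ref{ass: damping} hold, and let $f\in\CL$ and $t>0$. Then $\nabla^2_{vv}P_tf$ is $C^1$ on $\R^{2d}$, and
\[
  \norm{\nabla^3_{xvv}P_tf}_\infty+\norm{\nabla^3_{vvv}P_tf}_\infty\Le C\min(1,t)^{-1}e^{-\lambda t}\norm{\nabla f}_\infty .
\]
\end{corollary}

\section{Conclusion}
\label{sec: conclusion}

The Hessian and third derivative bounds of \cite{YZ} reduce to one change of measure, one variation of constants and one differential inequality. The proof also shows where each hypothesis is used. The third derivative of $U$ first appears in Step~3 of Appendix~\ref{app: hessian}. Thus the bounds on $\nabla^2_{vv}P_tf$ and $\nabla^2_{xv}P_tf$, which are the ones needed for the Poisson equation in \cite{YZ}, hold for $C^2$ potentials with bounded Hessian. Convexity and damping are used only to obtain \eqref{eq: synchronous}.

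The optimality of the powers of $t$ and the application to stochastic gradient sampling are separate results of \cite{YZ}, which we have not revisited. In particular, we do not claim that their numerical results extend to the lower threshold, and we do not address the range $\gamma\Le\sqrt M-\sqrt m$.

\subsection*{Declaration of AI use}
The arguments and the text of this paper were produced by Claude, an AI system.

\appendix

\section{Proofs of the estimates}
\label{app: proofs}

\subsection{Proof of Lemma~\ref{lem: duhamel}}
\label{app: duhamel}

\begin{proof}
The matrix $J_{s,t}:=J_tJ_s^{-1}$ is the Jacobian of the flow from time $s$ to time $t$. It satisfies $\partial_sJ_{s,t}=-J_{s,t}Q(X_s)$, so
\[
  J_t=I_{2d}+\int_0^tJ_{s,t}\,Q(X_s)\,\D s .
\]
Insert this in \eqref{eq: gradient}. By the Markov property at time $s$ and \eqref{eq: gradient} again,
\[
  \E^z\bigl[\nabla f(Z_t)\cdot J_{s,t}Q(X_s)e\bigr]=\E^z\bigl[\nabla u_{t-s}(Z_s)\cdot Q(X_s)e\bigr]=P_sg_{t-s}(z).
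\]
Replacing $s$ by $t-s$ in the integral gives \eqref{eq: duhamel}.
\end{proof}

\subsection{Proof of Lemma~\ref{lem: smoothing}}
\label{app: smoothing}

\begin{proof}
Let $Z_0=z$. Following \cite{GW}, define for $0\Le s\Le t$
\[
  h_s:=\Bigl(1-\frac st\Bigr)^2\Bigl[\Bigl(1+\frac{2s}t\Bigr)w^x+s\,w^v\Bigr],\qquad
  \eta_s:=\frac{\ddot h_s+\gamma\dot h_s+\nabla U(X_s+h_s)-\nabla U(X_s)}{\sqrt{2\gamma}} .
\]
The pair $(h_s,\dot h_s)$ equals $w$ at $s=0$ and vanishes at $s=t$. Since $t\Le1$, each of $h_s,\dot h_s,\ddot h_s$, and hence $\eta_s$, has norm at most $Ct^{-2}(|w^x|+t|w^v|)$. Thus $\int_0^t|\eta_s|^2\D s\Le\kappa_t(w)^2$ for a suitable $C_0$.

The process $Z_s+(h_s,\dot h_s)$ starts at $z+w$, ends at $Z_t$, and solves \eqref{eq: uld} with $\D B_s+\eta_s\D s$ in place of $\D B_s$. Put $D:=\exp\bigl(-\int_0^t\eta_s\cdot\D B_s-\frac12\int_0^t|\eta_s|^2\D s\bigr)$. As $\eta$ is bounded and adapted, Girsanov's theorem and uniqueness in law give
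\[
  P_t\varphi(z+w)=\E^z[D\,\varphi(Z_t)],\qquad \E D=1,\qquad \E D^2\Le e^{\kappa_t(w)^2}.
\]
The last bound holds because $D^2\exp(-\int_0^t|\eta_s|^2\D s)$ is the exponential martingale of $-2\eta$ at time $t$. The Cauchy--Schwarz inequality, applied with $D$ and with $D-1$, yields
\begin{align}
  |P_t\varphi(z+w)|^2&\Le e^{\kappa_t(w)^2}P_t(\varphi^2)(z),\label{eq: harnack}\\
  |P_t\varphi(z+w)-P_t\varphi(z)|^2&\Le\bigl(e^{\kappa_t(w)^2}-1\bigr)P_t(\varphi^2)(z).\label{eq: difference}
\end{align}

To prove (i), suppose first that $\varphi\in C_b\cap\CL$, so that $P_t\varphi\in C^1$. Replacing $w$ by $\varepsilon w$ in \eqref{eq: difference} and letting $\varepsilon\to0$ gives
\begin{equation}
  |\partial_wP_t\varphi|^2\Le\kappa_t(w)^2P_t(\varphi^2).
  \label{eq: local}
\end{equation}
A general $\varphi\in C_b$ is the pointwise limit of its mollifications $\varphi_n\in C_b\cap\CL$, which are bounded by $\norm{\varphi}_\infty$. For $\psi:=\varphi_n-\varphi_l$, \eqref{eq: local} and \eqref{eq: harnack} give
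\[
  |\partial_wP_t\psi(z)|^4\Le\kappa_t(w)^4\,e^{\kappa_t(z)^2}P_t(\psi^4)(0),
\]
and $P_t(\psi^4)(0)\to0$ as $n,l\to\infty$ by dominated convergence. So $\nabla P_t\varphi_n$ converges locally uniformly, while $P_t\varphi_n\to P_t\varphi$ pointwise. Hence $P_t\varphi\in C^1$, and \eqref{eq: local} passes to the limit.

To prove (ii), let $p:=P_t\varphi(z+w)\in[0,1]$ and $a:=\frac12e^{-\kappa_t(w)^2}\Le\frac12$. By \eqref{eq: harnack} and $\varphi^2\Le\varphi$, we have $P_t\varphi(z)\Ge ap^2$. Therefore $p-P_t\varphi(z)\Le p-ap^2\Le1-a$. Exchanging the two states gives the other sign.
\end{proof}

\subsection{Proof of Theorem~\ref{thm: hessian}}
\label{app: hessian}

\begin{proof}
Let $|e|=1$, and let $u_t$ and $g_s$ be as in \eqref{eq: duhamel}. By \eqref{eq: lip}, $g_s\in C_b$ and $\norm{g_s}_\infty\Le C\norm{\nabla f}_\infty$ for $s\Le1$.

\medskip\noindent\textbf{Step 1: differentiate in the velocity.}
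Let $w$ be a unit velocity direction. By Lemma~\ref{lem: smoothing}(i), $\partial_wP_{t-s}g_s$ is continuous and bounded by $C(t-s)^{-\frac12}\norm{\nabla f}_\infty$, which is integrable in $s$. The same lemma applies to $\partial_ef\in C_b$. By \eqref{eq: duhamel}, $\partial_w\partial_eu_t$ exists, is continuous, and satisfies
\begin{equation}
  \norm{\partial_w\partial_eu_t}_\infty\Le C\bigl(t^{-\frac12}\norm{\partial_ef}_\infty+t^{\frac12}\norm{\nabla f}_\infty\bigr).
  \label{eq: velocity}
\end{equation}

\medskip\noindent\textbf{Step 2: exchange the derivatives.}
By Schwarz's theorem, $\partial_e\partial_wu_t$ exists and equals $\partial_w\partial_eu_t$. Since $e$ is an arbitrary unit vector, $\nabla_vu_t$ is $C^1$ on $\R^{2d}$, and
\begin{equation}
  \norm{\nabla(\nabla_vu_t)}_\infty\Le Ct^{-\frac12}\norm{\nabla f}_\infty,\qquad 0<t\Le1 .
  \label{eq: mixed}
\end{equation}

\medskip\noindent\textbf{Step 3: the position block.}
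Now let $e$ be a unit position direction, so that $g_s=-\nabla^2U\,e^x\cdot\nabla_vu_s$. By \eqref{eq: mixed} and Assumption~\ref{ass: U}, $g_s\in\CL$ for $s>0$, with
\[
  \norm{\nabla g_s}_\infty\Le M\norm{\nabla_vu_s}_\infty+M\norm{\nabla(\nabla_vu_s)}_\infty\Le Cs^{-\frac12}\norm{\nabla f}_\infty .
\]
By \eqref{eq: lip}, $\nabla P_{t-s}g_s$ obeys the same integrable bound. With Lemma~\ref{lem: smoothing}(i) for the first term of \eqref{eq: duhamel}, we find that $\partial_eu_t\in C^1$ and
\begin{equation}
  \norm{\nabla\partial_eu_t}_\infty\Le C\bigl(t^{-\frac32}+t^{\frac12}\bigr)\norm{\nabla f}_\infty\Le Ct^{-\frac32}\norm{\nabla f}_\infty .
  \label{eq: position}
\end{equation}

Thus $u_t\in C^2$. For any $w$, we have $\nabla^2u_t[w]=\nabla\partial_{(w^x,0)}u_t+\nabla\partial_{(0,w^v)}u_t$, so \eqref{eq: position} and \eqref{eq: mixed} give \eqref{eq: hessian}.
\end{proof}

\subsection{Proof of Lemma~\ref{lem: synchronous}}
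\label{app: synchronous}

\begin{proof}
For $x,x'\in\R^d$ and $y:=x-x'$, write $\nabla U(x)-\nabla U(x')=\int_0^1\nabla^2U(x'+\tau y)\,y\,\D\tau$. Replace the Hessian by $mI_d$ on the part of the segment that lies in the open ball of radius $R$. That part has length at most $2R$, and the matrix changes by at most $2M$ in norm. Hence, for a symmetric matrix $H$,
\begin{equation}
  \nabla U(x)-\nabla U(x')=Hy+b,\qquad mI_d\preceq H\preceq MI_d,\qquad |b|\Le4MR .
  \label{eq: force}
\end{equation}

Take $k$ slightly smaller than $\frac\gamma2+\sqrt m$. Assumption~\ref{ass: damping} then gives $(k-\frac\gamma2)^2<m\Le M<(k+\frac\gamma2)^2$. This says that $[m,M]$ lies in the open interval with center $k^2+\frac{\gamma^2}4$ and radius $k\gamma$. So there is $c>0$ such that every $H$ in \eqref{eq: force} satisfies
\[
  \bigl\lVert\bigl(k^2+\tfrac{\gamma^2}4\bigr)I_d-H\bigr\rVert\Le k(\gamma-2c).
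\]

Put $y:=X^z-X^{z'}$ and $q:=V^z-V^{z'}+\frac\gamma2y$. The noise cancels, and \eqref{eq: force} gives, at each time,
\[
  \dot y=q-\tfrac\gamma2y,\qquad \dot q=-\tfrac\gamma2q+\bigl(\tfrac{\gamma^2}4I_d-H\bigr)y-b .
\]
Let $N^2:=k^2|y|^2+|q|^2=|Z^z-Z^{z'}|_*^2$. Since $2k|y||q|\Le N^2$,
\[
  \frac{\D}{\D t}N^2=-\gamma N^2+2q\cdot\bigl((k^2+\tfrac{\gamma^2}4)I_d-H\bigr)y-2q\cdot b
  \Le-2cN^2+8MRN\Le-cN^2+\frac{(4MR)^2}c .
\]
By Gr\"onwall's inequality, $N_1^2\Le e^{-c}N_0^2+(4MR/c)^2$, which implies \eqref{eq: synchronous}.
\end{proof}

\subsection{Proof of Lemma~\ref{lem: contraction}}
\label{app: contraction}

\begin{proof}
The norms $|\cdot|_*$ and $|\cdot|$ are equivalent, with constants depending only on $k$ and $\gamma$. In particular, $\kappa_1(w)^2\Le C_1|w|_*^2$ with $C_1=C_1(m,M,\gamma)$. Set $r_0:=4K/(1-\rho)$ and $A:=4Ke^{C_1r_0^2}$. Then
\begin{equation}
  \frac A2e^{-C_1r^2}+\frac{1-\rho}2\,r\Ge2K,\qquad r\Ge0,
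  \label{eq: gain}
\end{equation}
because the first term suffices for $r\Le r_0$ and the second for $r\Ge r_0$. For Lipschitz $f$, define the seminorm
\[
  [f]:=\sup_{z,z'}\frac{|f(z)-f(z')|}{A+|z-z'|_*}\Le C\Lip(f).
\]

Suppose that $[f]\Le1$, and split $f=f_0+f_1$ with
\[
  f_1(z):=\inf_{z'}\bigl\{f(z')+|z-z'|_*\bigr\}.
\]
The choice $z'=z$ gives $f_1\Le f$, and $[f]\Le1$ gives $f_1\Ge f-A$. So $0\Le f_0\Le A$. As a finite infimum of $1$-Lipschitz functions for $|\cdot|_*$, the function $f_1$ is $1$-Lipschitz for that norm, and $f_0$ is continuous.

Apply Lemma~\ref{lem: smoothing}(ii) to $f_0/A$ and \eqref{eq: synchronous} to $f_1$. With $r:=|z-z'|_*$, \eqref{eq: gain} gives
\[
  |P_1f(z)-P_1f(z')|\Le A\Bigl(1-\frac12e^{-C_1r^2}\Bigr)+\rho r+K\Le A-K+\frac{1+\rho}2\,r\Le\theta\,(A+r),
\]
where $\theta:=\max\{1-K/A,\frac{1+\rho}2\}<1$. Also, Lemma~\ref{lem: smoothing}(i) for $f_0$ and \eqref{eq: lip} for $f_1$ give $\Lip(P_1f)\Le C(A+1)$. By homogeneity, every Lipschitz $f$ satisfies
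\[
  [P_1f]\Le\theta\,[f],\qquad \Lip(P_1f)\Le C[f].
\]

For $t\Ge1$, write $t=1+n+s$ with an integer $n\Ge0$ and $0\Le s<1$. Then
\[
  \Lip(P_tf)\Le C[P_nP_sf]\Le C\theta^n[P_sf]\Le C\theta^n\Lip(f).
\]
Together with \eqref{eq: lip} for $t\Le1$, this proves \eqref{eq: contraction} with $\lambda:=\log(1/\theta)$.
\end{proof}

The formulas for $K$, $A$ and $\theta$ show that $1/\lambda$ and the prefactor in \eqref{eq: contraction} are at most $C'e^{C'R^2}$, with $C'=C'(m,M,\gamma)$. This matches the dependence on $R$ obtained in \cite[Appendix~A.5]{YZ}.

\subsection{Proof of Theorem~\ref{thm: third}}
\label{app: third}

\begin{proof}
For $\varphi\in C_b$, Lemma~\ref{lem: smoothing}(i) shows that $\psi:=P_{t/2}\varphi\in\CL$, with $\norm{\nabla_v\psi}_\infty\Le Ct^{-\frac12}\norm{\varphi}_\infty$ and $\norm{\nabla\psi}_\infty\Le Ct^{-\frac32}\norm{\varphi}_\infty$. So $P_t\varphi=P_{t/2}\psi$ is $C^2$ by Theorem~\ref{thm: hessian}. Applying \eqref{eq: velocity} to $\psi$ at time $t/2$, with $e$ a velocity direction, gives
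\begin{equation}
  \norm{\nabla^2_{vv}P_t\varphi}_\infty\Le Ct^{-1}\norm{\varphi}_\infty,\qquad 0<t\Le1 .
  \label{eq: bounded vv}
\end{equation}

Normalize $\norm{\nabla f}_\infty\Le1$, and take any unit vector $e$ in \eqref{eq: duhamel}. The source satisfies $\norm{g_s}_\infty\Le C$. By Theorem~\ref{thm: hessian} and Assumption~\ref{ass: U}, it also lies in $\CL$, with $\norm{\nabla g_s}_\infty\Le Cs^{-\frac32}$. Using \eqref{eq: bounded vv} for $s\Le t/2$ and \eqref{eq: hessian} for $s>t/2$, we obtain
\[
  \int_0^t\norm{\nabla^2_{vv}P_{t-s}g_s}_\infty\,\D s\Le C\int_0^{t/2}\frac{\D s}{t-s}+C\int_{t/2}^t\frac{\D s}{(t-s)^{1/2}s^{3/2}}\Le Ct^{-1}.
\]
The term $P_t\partial_ef$ is covered by \eqref{eq: bounded vv}. Hence \eqref{eq: duhamel} can be differentiated along two unit velocity directions $w$ and $w'$, and $\partial_{w'}\partial_w\partial_eu_t$ is continuous and bounded by $Ct^{-1}$.

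Since $u_t\in C^2$, this derivative equals $\partial_{w'}\partial_eF$ with $F:=\partial_wu_t\in C^1$. By Schwarz's theorem, $\partial_e\partial_{w'}\partial_wu_t$ exists and coincides with it. As $e$ is arbitrary, $\nabla^2_{vv}u_t$ is $C^1$, and the supremum over $e$, $w$ and $w'$ gives the stated bound.
\end{proof}

\end{document}
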